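\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=23mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}

\title[Forbidden Partial Sums and Two-Sided Buffering]{Forbidden Partial Sums and Two-Sided Buffering for Graham's Rearrangement Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a resilient form of Graham's rearrangement conjecture in all abelian groups. Let $S$ be a finite set of non-zero elements. Let $F$ be a set of forbidden values which contains $0$ and the sum of $S$, and which occupies at most an $\eps$-fraction of every translate of $S$ and of $-S$, where $\eps>0$ is an absolute constant. Then $S$ can be ordered so that its proper partial sums are distinct and avoid $F$ if and only if
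\[
|\langle S\rangle\setminus F|\geq |S|-1.
\]
The sparsity hypothesis is optimal up to the value of $\eps$. The case $|F|\leq2$ already contains the recent solutions of the conjecture for large subsets of abelian groups. The general case completes initial segments of linear length, prescribes the whole set of partial sums of a dense set, and treats multisets with linearly many repeated terms.
\end{abstract}

\maketitle

\noindent\emph{Keywords:} sequenceability, forbidden partial sums, anticoncentration, absorption.

\section{Introduction}

Let $G$ be an abelian group, and let $S\subseteq G\setminus\{0\}$ have $n$ elements and sum $\Sigma(S)$. An ordering $s_1,\ldots,s_n$ of $S$ has partial sums
\[
v_j=s_1+\cdots+s_j\qquad(1\leq j\leq n),
\]
and we call $v_1,\ldots,v_{n-1}$ the \emph{proper} ones. The ordering is \emph{valid} if $v_1,\ldots,v_n$ are pairwise distinct. It is a \emph{sequencing} if, moreover, no proper partial sum is $0$. Graham \cite{Graham} conjectured that a valid ordering always exists when $G=\Z_p$ with $p$ prime. The conjecture has been extended to all abelian groups and to sequencings; see \cite{AL}.

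Sets of size at most $20$ have sequencings \cite{CDFV}. Graham's conjecture for large primes follows by combining the small-set results of Kravitz \cite{Kravitz} and Bedert--Kravitz \cite{BK}, the large-set theorem of Bedert, Buci\'c, Kravitz, Montgomery and M\"uyesser \cite{BBKMM}, and the intermediate range of Pham and Sauermann \cite{PS}. The starting point of this paper is the following result for composite moduli.

\begin{theorem}[Costa--Della Fiore--Feng--Liu \cite{CDFL}]\label{thm:cdfl}
Fix $L$ and $\gamma$. Suppose that $k$ is a product of at most $L$ sufficiently large primes, any two of which have ratio at most $\gamma$. Then all subsets of $\Z_k\setminus\{0\}$ have valid orderings.
\end{theorem}

For large sets, all restrictions on the group have since been removed.

\begin{theorem}[Kuang--Wang \cite{KW1}; Nguyen--Tran--Vu \cite{NTV}]\label{thm:kw}
There is an absolute constant $n_0$ such that every set of at least $n_0$ non-zero elements of a finite abelian group has a valid ordering.
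\end{theorem}

Kuang and Wang \cite{KW2} then proved the same statement for all finite groups.

These theorems do not say where the partial sums lie. We ask for an ordering whose partial sums are distinct and also avoid a given set $F$. Avoidance alone, without distinctness, is the \emph{grasshopper problem} of the 2009 International Mathematical Olympiad. K\'os \cite{Kos} showed that, for $n$ distinct integers of arbitrary signs, about $n/2$ forbidden values can be avoided, and no more in general. The two requirements meet in the proof of Theorem~\ref{thm:cdfl}, where a long tail has to avoid a much shorter head. Our principal result shows that a locally sparse forbidden set causes no obstruction other than lack of room.

\begin{theorem}[Sequencings avoiding a forbidden set]\label{thm:main}
There is an absolute constant $\eps>0$ with the following property. Let $G$ be an abelian group, let $S\subseteq G\setminus\{0\}$ be finite and non-empty, and let $F\subseteq G$ contain $0$ and $\Sigma(S)$. Assume that
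\begin{equation}\label{eq:sparse}
|F\cap(z+S)|\leq\eps|S|\quad\text{and}\quad|F\cap(z-S)|\leq\eps|S|\qquad\text{for every }z\in G.
\end{equation}
Then $S$ has an ordering whose proper partial sums are pairwise distinct and lie outside $F$ if and only if
\begin{equation}\label{eq:room}
|\langle S\rangle\setminus F|\geq|S|-1.
\end{equation}
\end{theorem}

Condition \eqref{eq:sparse} holds whenever $|F|\leq\eps|S|$, but it also allows $F$ to have positive density in a group far larger than $S$. The theorem is false for $\eps>1/3$, even in the groups of Theorem~\ref{thm:cdfl} (Example~\ref{ex:third}). Thus the linear bound has the optimal order.

For $F=\{0,\Sigma(S)\}$, condition \eqref{eq:room} is automatic, so every set of size at least $2/\eps$ has a sequencing. Hence Theorem~\ref{thm:main} contains Theorem~\ref{thm:kw}, which we do not use. By a result of Costa and Della Fiore \cite[Theorem~1.7]{CDFL}, every $s$-subset of $\Z_k\setminus\{0\}$ has a valid ordering if all prime factors of $k$ exceed $s!/2$. Together with this, Theorem~\ref{thm:main} also gives Theorem~\ref{thm:cdfl}, with no dependence on $L$ or $\gamma$. Since $0\in F$, condition \eqref{eq:sparse} forces $|S|\geq1/\eps$; we do not settle the conjecture for the remaining bounded sizes.

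The following three consequences use the full linear range. In each of them, $\eps$ is the constant of Theorem~\ref{thm:main}.

\begin{corollary}[Prescribed partial sums]\label{cor:prescribed}
Let $G$ be a finite abelian group, and let $S\subseteq G\setminus\{0\}$ and $V\subseteq G\setminus\{0,\Sigma(S)\}$ satisfy $|V|=|S|-1\geq(1-\eps/2)|G|$. Then $V$ is the set of proper partial sums of an ordering of $S$.
\end{corollary}

M\"uyesser and Pokrovskiy \cite{MP} obtained statements of this kind when only a polynomially small proportion of $G$ is missing. For transversals, which correspond to unions of cycles rather than to one path, a linear proportion is allowed in the recent preprint \cite{DenseHP}.

\begin{corollary}[Completion]\label{cor:completion}
Let $|S|=n$ and $1\leq k\leq\eps n/2-2$. Let $s_1,\ldots,s_k$ be distinct elements of $S$ whose partial sums $v_1,\ldots,v_k$ are pairwise distinct and different from $0$ and $\Sigma(S)$. This sequence extends to a sequencing of $S$ if and only if the coset $v_k+\langle S\setminus\{s_1,\ldots,s_k\}\rangle$ has at least $n-k-1$ elements outside $\{0,v_1,\ldots,v_k,\Sigma(S)\}$. In $\Z_p$, with $p$ prime, it always extends.
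\end{corollary}

\begin{corollary}[Multisets]\label{cor:multiset}
Let $M$ be a multiset of $n\geq10/\eps$ non-zero elements of an abelian group, taking at least $(1-\eps/10)n$ distinct values. Then $M$ has a sequencing if and only if $|\langle M\rangle\setminus\{0,\Sigma(M)\}|\geq n-1$.
\end{corollary}

\subsection{Intermediate results}

We distinguish two cases, according to whether $S$ nearly lies in a subgroup of comparable size. An $n$-element set $S$ is \emph{$(K,\eta)$-spread} if every subgroup of order at most $Kn$ misses at least $\eta n$ elements of $S$.

\begin{theorem}[Spread sets]\label{thm:spread}
There are absolute constants $K\geq1$ and $\eps_0>0$ such that, for every $\eta>0$ and all $n$ sufficiently large in terms of $\eta$, the following holds. Let $S\subseteq G\setminus\{0\}$ be a $(K,\eta)$-spread set of size $n$, and let $F\supseteq\{0,\Sigma(S)\}$ satisfy \eqref{eq:sparse} with $\eps_0$ in place of $\eps$. Then $S$ has an ordering whose proper partial sums are pairwise distinct and lie outside $F$.
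\end{theorem}

As in \cite{PS}, we perturb a random ordering locally. The local repair used in \cite{PS,CDFL,KW1,NTV} needs the proportion of bad positions to be polynomially small, whereas here a constant proportion of the partial sums may lie in $F$. We use a different procedure, \emph{two-sided buffering}. The terms of a random ordering arrive one at a time, and those that cannot be placed wait in a buffer. This works as long as linearly many terms are unexposed, so it cannot reach the end of the ordering. We therefore run it from both ends and stop in the middle. A random red--blue colouring of $G$ keeps the two paths disjoint without either process looking at the other, so each can use the other half of the ordering as its source of randomness.

A set $S\subseteq H$ \emph{$\eta$-generates} $H$ if every proper subgroup of $H$ misses at least $\eta|S|$ elements of $S$.

\begin{theorem}[Dense sets]\label{thm:dense}
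For all $K\geq1$ and $\eta>0$ there is $\alpha=\alpha(K,\eta)>0$ such that the following holds for all sufficiently large $n$. Let $H$ be an abelian group of order $N\leq Kn$, and let $S\subseteq H\setminus\{0\}$ have size $n$ and $\eta$-generate $H$. Let $u\in H$, put $u'=u+\Sigma(S)$, and let $V\subseteq H\setminus\{u,u'\}$ satisfy
\[
|V|\geq\max\{(1-\alpha)N,\ n-1\}.
\]
Then $S$ has an ordering for which $u+v_1,\ldots,u+v_{n-1}$ are distinct elements of $V$.
\end{theorem}

This part is proved by absorption and owes its outline to earlier work. Passing to a robustly generated subgroup and exchanging pairs with a common sum come from \cite{BBKMM}. Small switches assembled along Montgomery's template \cite{Montgomery} are used as in \cite{MP}. The correction of edge weights is a form of the regularity boosting of \cite{GKLO}. Finally, elements outside the subgroup are placed first, with helpers, as in the reverse absorption of \cite{CDFL}.

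\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and states the two external results used in the proof. Section~\ref{sec:anti} shows that the bounded perturbations of a random walk are locally sparse, and Section~\ref{sec:spread} uses this to prove Theorem~\ref{thm:spread}. Section~\ref{sec:main} derives Theorem~\ref{thm:main} and its corollaries. The proof of Theorem~\ref{thm:dense} is deferred to Section~\ref{sec:dense}, and Section~\ref{sec:remarks} discusses sharpness.

\section{Preliminaries}\label{sec:prelim}

We regard elements of $G$ as vertices, and say that the edge $x\to x+s$ has \emph{label} $s$. The \emph{walk} from $u$ with labels $s_1,\ldots,s_k$ has vertices $u+s_1+\cdots+s_j$ for $0\leq j\leq k$. Those with $0<j<k$ are \emph{interior}. A walk is a \emph{path} if its vertices are distinct, and \emph{rainbow} if its labels are distinct. A set is \emph{dissociated} if its subset sums are distinct. For $X\subseteq G$, put
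\[
\|X\|_S=\max_{z\in G}|X\cap(z+S)|.
\]
This quantity is monotone, subadditive and invariant under translating $X$. We write $a\ll b$ when $a$ is chosen sufficiently small in terms of $b$.

A binomial or hypergeometric variable of mean $\mu$ lies in $[\mu/2,2\mu]$ except with probability $2e^{-\mu/8}$, by Chernoff's bounds. We also use Azuma's inequality: if $Y_1,\ldots,Y_k\in[0,A]$ are adapted and have conditional means at most $a$, then
\[
\Pr\Bigl[\sum_iY_i\geq ka+t\Bigr]\leq\exp\bigl(-t^2/(2kA^2)\bigr)\qquad(t\geq0).
\]

\begin{theorem}[Fractional Frankl--R\"odl--Pippenger theorem, Kahn \cite{Kahn}]\label{thm:kahn}
For all $k$ and $\zeta>0$ there is $\theta>0$ with the following property. Give non-negative weights to the edges of a $k$-uniform hypergraph. Suppose that the edges through any vertex have total weight at most $1$, and that those through any two distinct vertices have total weight at most $\theta$. Then there is a matching whose size is at least $1-\zeta$ times the total weight.
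\end{theorem}

\begin{lemma}[Templates, Montgomery {\cite[Lemma~10.7]{Montgomery}}]\label{lem:template}
For all sufficiently large $h$ and all $0\leq r\leq h$, there is a bipartite graph of maximum degree at most $100$ with classes $X$ and $Y\sqcup Z$, where $|X|=3h$, $|Y|=2h$ and $|Z|=h+r$, which has a perfect matching after any $r$ vertices of $Z$ are deleted.
\end{lemma}

The cited statement is the case $r=h$. The general case follows by discarding $h-r$ vertices of $Z$.

\section{Averaged anticoncentration and perturbed partial sums}\label{sec:anti}

We need only a qualitative anticoncentration estimate, which follows from a standard almost-invariance argument. It is important that $K$ does not depend on $\eta$.

\begin{lemma}[Averaged anticoncentration]\label{lem:anti}
Let $0<\delta<1$, $K=\lceil2/\delta^2\rceil$ and $\eta>0$, and let $m$ be sufficiently large in terms of $\delta,\eta$. Let $\Pi\subseteq G$ satisfy $n/4\leq|\Pi|\leq n$, and suppose that every subgroup of order at most $Kn$ misses at least $\eta n$ elements of $\Pi$. If $\mu$ is the uniform measure on $\Pi$, then
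\[
\frac1m\sum_{k=1}^m\mu^{*k}(X)\leq\delta\qquad\text{whenever }|X|\leq n.
\]
\end{lemma}

\begin{proof}
Put $\nu=m^{-1}\sum_{k=1}^m\mu^{*k}$. If the conclusion fails, then $\|\nu\|_2^2\geq\delta^2/n$ by Cauchy--Schwarz. Let $\nu_g$ be the translate of $\nu$ by $g$, and put $d(g)=\|\nu-\nu_g\|_2/\|\nu\|_2$. The function $d$ is symmetric and subadditive. If $d(g)\leq1$, then $\langle\nu,\nu_g\rangle\geq\|\nu\|_2^2/2$. Since $\sum_g\langle\nu,\nu_g\rangle=1$, we obtain
\begin{equation}\label{eq:periods}
|\{g:d(g)\leq1\}|\leq2/\|\nu\|_2^2\leq Kn.
\end{equation}
Moreover, $\|\nu\|_\infty\leq4/n$ and $\|\nu-\mu*\nu\|_1\leq2/m$, so
\[
\E_{s\in\Pi}\,d(s)^2=\frac{2\langle\nu,\nu-\mu*\nu\rangle}{\|\nu\|_2^2}\leq\frac{16}{m\delta^2}.
\]
Put $r=24K+1$ and $A=\{g:d(g)\leq1/r\}$. For large $m$, Markov's inequality gives $|\Pi\setminus A|<\min\{\eta,1/8\}n$. In particular $|A|\geq n/8$. By \eqref{eq:periods}, the $r$-fold sumset $rA$ has at most $Kn$ elements.

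The set $A$ is symmetric and contains $0$. If $rA\neq\langle A\rangle$, then the Cayley graph generated by $A$ contains a geodesic $0=g_0,g_1,\ldots,g_r$. The sets $g_{3i}+A$, for $0\leq i\leq8K$, are disjoint subsets of $rA$, so $|rA|>Kn$, which is impossible. Hence $\langle A\rangle=rA$ is a subgroup of order at most $Kn$ that misses fewer than $\eta n$ elements of $\Pi$. This is a contradiction.
\end{proof}

For an ordering $x_1,\ldots,x_n$ with partial sums $v_j$, let
\[
C_w=\Bigl\{v_j-\sum_{i\in I}x_i:\ 1\leq j\leq n/2,\ I\subseteq[j-w,j-1]\cap[1,n]\Bigr\}.
\]
These are the vertices that can be reached by postponing some of the $w$ preceding terms.

\begin{lemma}[Perturbed partial sums]\label{lem:perturbed}
For all $0<\delta<1$ and $w\geq1$ there is $K$ such that the following holds for every fixed $\eta>0$. If $S$ is $(K,\eta)$-spread and has size $n$, then a uniformly random ordering of $S$ satisfies $\|C_w\|_S\leq\delta n$ with probability $1-o(1)$ as $n\to\infty$, uniformly in $G$ and $S$.
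\end{lemma}

\begin{proof}
Put $\delta'=2^{-w-3}\delta$. Take $K$ and $m$ from Lemma~\ref{lem:anti} with parameters $\delta'$ and $\eta/8$, choosing $m\geq(w+1)/\delta'$. Call the pool $\Pi_t=\{x_{t+1},\ldots,x_n\}$ \emph{good} if every subgroup of order at most $Kn$ misses at least $\eta n/8$ of its elements. It suffices to test subgroups generated by elements of $S$. Each needs at most $\log_2(Kn)$ generators, so there are at most $(n+1)^{\log_2(Kn)}$ of them. Apply Chernoff's bound to $\Pi_{\lfloor3n/4\rfloor}$ and take a union bound. With probability $1-o(1)$, all pools $\Pi_t$ with $t\leq3n/4$ are good.

Write $c(j,I)=v_j-\sum_{i\in I}x_i$. Divide time into blocks $(t,t+m]$, where $t<n/2$ is a multiple of $m$. Condition on $x_1,\ldots,x_t$, suppose that $\Pi_t$ is good, and fix a set $X$ of size $n$. If $t+w<j\leq t+m$, then $c(j,I)-v_t$ is a sum of $k=j-t-|I|$ elements drawn without replacement from $\Pi_t$. Its law is within total variation distance $4m^2/n$ of $\mu^{*k}$, where $\mu$ is uniform on $\Pi_t$. For each of the $2^w$ possible sets $j-I$, different values of $j$ give different $k\in[1,m]$. By Lemma~\ref{lem:anti}, the conditional expected number of pairs $(j,I)$ in the block with $c(j,I)\in X$ is at most
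\[
2^w(w+\delta'm+1)\leq\delta m/4.
\]

Fix a pair $(j,I)$ and an element $s\in S$. The set $X=c(j,I)-s+S$ is determined by $x_1,\ldots,x_j$. By Azuma's inequality, the blocks with $t\geq j$ and a good pool contribute at most $\delta n/2$ points to $X$, except with probability $e^{-\Omega(n)}$. There are at most $2^wn^2$ triples $(j,I,s)$, so with probability $1-o(1)$ this holds for all of them. Finally, every translate of $S$ that meets $C_w$ is such a set $X$, with $j$ the first time at which it is met. The block containing $j$ contributes at most $2^wm$ further points.
\end{proof}

\section{Spread sets via two-sided buffering}\label{sec:spread}

In this section we prove Theorem~\ref{thm:spread}. Fix the absolute constants
\[
M=2^{14},\quad b=3^{14},\quad w_1=2000b,\quad\delta=4^{-w_1}/600,\quad w=\lceil6000bM/\delta\rceil,\quad\eps_0=\delta/3,
\]
and take $K$ from Lemma~\ref{lem:perturbed} with parameters $\delta/3$ and $w$. We may assume that $G=\langle S\rangle$. Choose a uniformly random ordering $x_1,\ldots,x_n$ of $S$, with partial sums $v_j$. Independently, colour every element of $G$ red or blue, uniformly and independently. Put $c=\lfloor n/2\rfloor-1$.

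\subsection{The forward process}

At time $j\leq c$ we have a path $P_j$ starting at $0$, a \emph{buffer} $B_j$, and a set $X_j$ containing $F$ and the vertices of $P_j$. The labels of $P_j$ and the elements of $B_j$ partition $\{x_1,\ldots,x_j\}$. Thus $P_j$ ends at
\[
p_j=v_j-\Sigma(B_j).
\]
Initially the path is trivial, the buffer is empty, and $X_0=F$. Step $j$ is as follows.
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item If $\|X_{j-1}\|_S>\delta n$, the process \emph{aborts}. By convention, from then on the buffer is empty and $X_j$ does not change.
\item Otherwise, if $|B_{j-1}|<b$, add $x_j$ to the buffer.
\item Otherwise, choose by a fixed rule a dissociated set $Y\subseteq B_{j-1}$ of size $14$ that contains the oldest element $y_0$ of the buffer. Put
\[
Q=\{p_{j-1}+x_j+\Sigma(T):T\subseteq Y\}.
\]
If $Q\cap X_{j-1}=\varnothing$, inspect the colours of $Q$ and put $X_j=X_{j-1}\cup Q$. The step is then a \emph{success} if there are distinct $y_1,\ldots,y_8\in Y\setminus\{y_0\}$ such that the walk from $p_{j-1}$ with labels $x_j,y_0,\ldots,y_8$ has ten red new vertices. On a success, append one such walk, chosen by a fixed rule, and remove $y_0,\ldots,y_8$ from the buffer. In all other cases, add $x_j$ to the buffer.
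\end{enumerate}
The set $Y$ can be found greedily, since at most $13$ elements have at most $3^{13}$ combinations with coefficients in $\{0,\pm1\}$. As $Y$ is dissociated, $|Q|=M$ and each $P_j$ is a path. All its vertices other than $0$ are red and lie outside $F$.

Call a time $j$ \emph{$k$-late} if $B_j$ contains some $x_i$ with $i\leq j-k$.

\begin{lemma}[Waiting times]\label{lem:late}
For all $j\leq c$ and $k\geq1$, the time $j$ is $k$-late with probability at most $20b/k$.
\end{lemma}

\begin{proof}
Condition on the history before a step of type (c), including the colours inspected so far. Then $x_j$ is uniform on at least $n/2$ elements of $S$, so $Q$ meets $X_{j-1}$ with probability at most $2M\delta\leq1/10$. If it does not, no colour in $Q$ has been inspected, and these colours are independent and uniform. The first two new vertices are red with probability $1/4$. Now choose $y_1,\ldots,y_8$ greedily. There are $14-i$ candidates for $y_i$, and they lead to distinct vertices not considered before. So the greedy choice fails with probability at most $\sum_{i=1}^82^{i-14}<1/32$. The step is therefore a success with probability at least $\frac9{10}\cdot\frac14\cdot\frac{31}{32}>\frac15$.

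Put $b_j=|B_j|$ and $\lambda=1.1$. Before aborting, $b_j$ decreases by $9$ on a success and increases by $1$ otherwise. Since $\frac45\lambda+\frac15\lambda^{-9}<0.97$, we have
\[
\E\lambda^{b_j}\leq0.97\,\E\lambda^{b_{j-1}}+\lambda^b.
\]
Hence $\E\lambda^{b_j}\leq34\lambda^b$, and Jensen's inequality gives $\E b_j\leq2b$.

If $j$ is $k$-late, then the process has not aborted. Every success in $(j-k,j]$ removes the oldest element of the buffer, which then belongs to $B_{j-k}$. There are thus at most $b_{j-k}$ such successes, and $b_j\geq b_{j-k}+k-10b_{j-k}$. So $b_j+9b_{j-k}\geq k$, and Markov's inequality completes the proof.
\end{proof}

\begin{lemma}[Outcome of the process]\label{lem:outcome}
For large $n$, with probability at least $0.97$, the process does not abort, $\|X_c\|_S\leq\delta n$, and the time $c$ is not $w_1$-late.
\end{lemma}

\begin{proof}
A vertex inspected at step $j$ has the form $v_j-\Sigma(B_{j-1}\setminus T)$. It lies in $C_w$ unless $j-1$ is $w$-late. If $\ell$ is the number of $w$-late times, it follows that, for every $j\leq c$,
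\[
\|X_j\|_S\leq\|F\|_S+\|C_w\|_S+M\ell.
\]
The first term is at most $\delta n/3$. So is the second with probability $1-o(1)$, by Lemma~\ref{lem:perturbed}. Lemma~\ref{lem:late} gives $\E[M\ell]\leq\delta n/300$, so the third is at most $\delta n/3$ with probability at least $0.99$. Finally, $c$ is $w_1$-late with probability at most $0.01$.
\end{proof}

\subsection{Joining the two processes}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Run the forward process, obtaining a path $P$ from $0$ to $p$, a buffer $B$ and a set $X$. Run the same process backwards: start at $\Sigma(S)$, use the at most $n/2$ arrivals $-x_n,\ldots,-x_{c+3}$, and replace $S$ by $-S$ and red by blue. Reversing the resulting path gives a path $P'$ from some $p'$ to $\Sigma(S)$. Let $B'\subseteq S$ be the set of negatives of the final buffer, and let $X'$ be the backward analogue of $X$. Then
\[
p=v_c-\Sigma(B),\qquad p'=v_{c+2}+\Sigma(B').
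\]
Put $I^-=[c-w_1+1,c]$ and $I^+=[c+3,c+2+w_1]$. Lemma~\ref{lem:outcome} applies to each process separately. So, with probability at least $0.94$, neither process aborts, $\|X\|_S$ and $\|X'\|_{-S}$ are at most $\delta n$, and the elements of $B$ and $B'$ have indices in $I^-$ and $I^+$, respectively.

On this event, join $p$ to $p'$ by the walk whose labels are $x_{c+1}$, the elements of $B$, the elements of $B'$, and $x_{c+2}$, in this order. Its interior vertices have the form
\[
q(I,J)=v_{c+1}-\sum_{i\in I}x_i+\sum_{i\in J}x_i,\qquad I\subseteq I^-,\quad J\subseteq I^+,
\]
for distinct pairs $(I,J)$.

Fix $(I,J)$. Condition on the colouring and on the $x_i$ with $i\leq c$ or $i\in I^+$. This determines $X$ and $q(I,J)-x_{c+1}$, while $x_{c+1}$ is uniform on at least $n/3$ elements of $S$. Therefore
\[
\Pr\bigl[q(I,J)\in X\text{ and }\|X\|_S\leq\delta n\bigr]\leq3\delta.
\]
Next, $v_{c+1}=\Sigma(S)-\sum_{i\geq c+3}x_i-x_{c+2}$. Conditioning on the colouring and on the $x_i$ with $i\geq c+3$ or $i\in I^-$ gives the same bound for $X'$ and $-S$. Summing over $(I,J)$ gives $4^{w_1}\cdot6\delta=0.01$. Finally, two distinct pairs give the same vertex with probability $O(1/n)$, because the difference is a non-empty signed sum of at most $2w_1$ of the $x_i$.

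Hence, with positive probability, the interior vertices of the joining walk are distinct and lie outside $X\cup X'$. This set contains $F$ and all vertices of $P$ and $P'$. Apart from $0$ and $\Sigma(S)$, the vertices of $P$ are red, those of $P'$ are blue, and none lies in $F$. The concatenation of the three walks uses every element of $S$ once and gives the required ordering.
\end{proof}

\section{Arbitrary sets via subgroup descent}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition \eqref{eq:room} is clearly necessary, so we assume it. Take $K,\eps_0$ from Theorem~\ref{thm:spread}, and put $t=\lceil\log_2K\rceil+1$ and $\eta_0=1/4$. For $1\leq i\leq t$, define
\[
\alpha_i=\alpha(2K,\eta_{i-1}/2),\qquad\eta_i=\tfrac1{20}\min\{\eta_{i-1},\alpha_i\},
\]
where $\alpha$ is given by Theorem~\ref{thm:dense}. Choose $\eps\leq\min\{\eps_0,\eta_t/(2K)\}$ small enough that $n=|S|\geq1/\eps$ is large for all the applications below.

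If $S$ is $(K,\eta_t)$-spread, apply Theorem~\ref{thm:spread}. Otherwise, some subgroup $H_t$ of order at most $Kn$ misses fewer than $\eta_tn$ elements of $S$. As long as possible, pass from $H_i$ to a proper subgroup $H_{i-1}$ that misses fewer than $\eta_{i-1}n$ elements. We cannot reach $H_0$, which would have order at most $n/2$ and contain $3n/4$ elements of $S$. The descent thus stops at some $H=H_i$ with $i\geq1$. Put $N=|H|$ and $E=S\setminus H$, so that $|E|<\eta_in$.

Every proper subgroup of $H$ misses at least $\eta_{i-1}n$ elements of $S$. Consequently,
\begin{equation}\label{eq:inherit}
\text{if }S_1\subseteq S\cap H\text{ and }|S\setminus S_1|\leq5\eta_in,\text{ then }S_1\ (\eta_{i-1}/2)\text{-generates }H\text{ and }N\leq2K|S_1|.
\end{equation}
For any coset $D$ of $H$, summing \eqref{eq:sparse} over $z\in D$ gives $|F\cap D|\,|S\cap H|\leq\eps nN$. Hence
\begin{equation}\label{eq:coset}
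|F\cap D|\leq2\eps N\leq\eta_in.
\end{equation}

If $E=\varnothing$, then $H=\langle S\rangle$. By \eqref{eq:room}, \eqref{eq:inherit} and \eqref{eq:coset}, Theorem~\ref{thm:dense} applies with $u=0$ and $V=H\setminus F$.

Suppose that $E\neq\varnothing$. Put $D=\Sigma(S)+H$ and $k=\lceil2\eta_in\rceil$. We build a rainbow path from $0$ whose other vertices avoid $F$. For each $e\in E$, append a helper $a\in S\cap H$ and then $e$. Either just before or just after the first such pair, the current vertex lies outside $D$. At that moment, also append $k$ single labels from $S\cap H$. In total we use $2|E|+k\leq5\eta_in$ labels. Each choice of a label from $S\cap H$ must avoid at most $5\eta_in$ used labels, at most $10\eta_in$ labels leading to an earlier vertex, and at most $2\eps n$ labels leading into $F$. Since $\eta_i\leq1/80$, a choice is always available.

The path ends at some $u\in D$. Let $S_1$ be the set of unused labels, and let $V$ consist of the vertices of $D\setminus F$ not on the path. The $k$ single steps take place outside $D$, so $|D\setminus V|\leq\eta_in+2|E|\leq\alpha_iN$. Since $n-|E|\leq N-1$, we also have
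\[
|S_1|=n-2|E|-k\leq N-1-|E|-k\leq N-\eta_in-2|E|\leq|V|.
\]
After translating $D$ to $H$, Theorem~\ref{thm:dense} applies to $S_1$, $u$ and $V$, and completes the ordering.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:prescribed} and~\ref{cor:completion}]
For the first, $S$ generates $G$ because $|S|>|G|/2$, and $F=G\setminus V$ has size at most $\eps|S|$. For the second, apply Theorem~\ref{thm:main} to $S\setminus\{s_1,\ldots,s_k\}$ and to
\[
F=\{0,v_1,\ldots,v_k,\Sigma(S)\}-v_k,
\]
which has size at most $k+2\leq\eps(n-k)$. In $\Z_p$ the counting condition follows from $p\geq n+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:multiset}]
Necessity is clear. Write $M$ as its support $S$ together with $r\leq\eps n/10$ repeated terms. Adding generators one at a time, choose $S_0\subseteq S$ of size at most $\log_2(2n)+1$ such that either $\langle S_0\rangle=\langle M\rangle$ or $|\langle S_0\rangle|\geq2n$. Greedily build a path from $0$, with no later vertex equal to $\Sigma(M)$, that uses each repeated term after a new helper from $S\setminus S_0$. Let $u$ be its last vertex, and let $F$ consist of its vertices and $\Sigma(M)$. The unused terms form a set $S_1\supseteq S_0$ of size $n-2r$, and $|F|\leq2r+2\leq\eps|S_1|$. In either case for $S_0$, the coset $u+\langle S_1\rangle$ has at least $n-2r-1$ elements outside $F$. Apply Theorem~\ref{thm:main} to $S_1$ and $F-u$.
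\end{proof}

\section{Proof of the theorem for dense sets}\label{sec:dense}

This section proves Theorem~\ref{thm:dense}, and we keep its notation. Implicit constants depend only on $K$ and $\eta$. We first set aside reservoirs and an absorbing path. We then cover almost everything else by short paths, join these, and place the remaining labels with the help of the reservoirs.

\subsection{Connecting paths}

\begin{lemma}[Connecting paths]\label{lem:connect}
There are $c>0$ and $\ell_0$, depending only on $K,\eta$, such that the following holds for large $n$. Let $V'\subseteq H$ and $S'\subseteq S$ satisfy $|H\setminus V'|,|S\setminus S'|\leq cN$. For any distinct $x,y\in H$, there is $\ell\in[3,\ell_0]$ such that at least $cN^{\ell-1}$ rainbow paths of length $\ell$ join $x$ to $y$, with labels in $S'$ and interior vertices in $V'$.
\end{lemma}

\begin{proof}
Let $\mu$ be uniform on $S$, and let $\chi$ be a character of order $q>1$. If $q\leq8K$, then the elements of $S$ outside $\ker\chi$, of which there are at least $\eta n$, satisfy $|\arg\chi(s)|\geq\pi/(4K)$. If $q>8K$, at most $N/(4K)+N/q<n/2$ elements of $H$ fail this inequality. Hence $\operatorname{Re}\widehat\mu(\chi)\leq1-g$ for some $g=g(K,\eta)>0$, and so $|(1+\widehat\mu(\chi))/2|^2\leq1-g/2$.

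By Parseval's identity, $\sum_\chi|\widehat\mu(\chi)|^2=N/n\leq K$. Fourier inversion now shows that, for some $t=t(K,\eta)$, the measure $\mu^{*3}*\bigl((\delta_0+\mu)/2\bigr)^{*t}$ is at least $1/(2N)$ everywhere. It is an average of the measures $\mu^{*\ell}$ with $3\leq\ell\leq\ell_0:=t+3$. For one such $\ell$, at least $c_1N^{\ell-1}$ walks of length $\ell$ with labels in $S$ join $x$ to $y$, where $c_1=K^{-\ell_0}/2$.

Among the walks of length $\ell$ from $x$ to $y$, at most $N^{\ell-2}$ have a given label, or a given interior vertex, in a given position. Since $\ell\geq3$ and $x\neq y$, only $O(N^{\ell-2})$ repeat a label or a vertex. Thus we discard at most $2\ell cN^{\ell-1}+O(N^{\ell-2})$ walks, and $c=c_1/(4\ell_0)$ suffices.
\end{proof}

Choose constants
\[
1/n\ll1/T\ll\zeta\ll\xi\ll\rho\ll\alpha\ll\gamma\ll c,\ 1/\ell_0,\ 1/K.
\]
We are in the \emph{tight case} if $n\geq(1-\gamma)N$, and in the \emph{loose case} otherwise. In the tight case, shrink $V$ to exactly $n-1$ elements. From now on, $|H\setminus V|\leq\alpha N$ in the loose case and $|H\setminus V|\leq2\gamma N$ in the tight case.

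\subsection{Approximate covers}

In this subsection, $V'\subseteq V$ and $S'\subseteq S$ are arbitrary sets such that
\begin{equation}\label{eq:bulk}
|V\setminus V'|,\ |S\setminus S'|\leq\alpha N,\qquad\text{and}\qquad|V'|=|S'|\text{ in the tight case}.
\end{equation}
An \emph{edge} has both ends in $V'$ and label in $S'$. For a real function $\omega$ on edges, let $\partial\omega(x)$ be the weight leaving $x$ minus the weight entering $x$. We call $\omega$ a \emph{circulation} if $\partial\omega=0$. The \emph{load} of $x$ is the weight leaving it.

\begin{lemma}[Balanced circulation]\label{lem:circulation}
There is a circulation with values in $[1/(2N),2/N]$ in which every label of $S'$ has total weight $1$ and every load is at most $1$.
\end{lemma}

\begin{proof}
Put $\beta=|H\setminus V'|/N$. Then $\beta\leq2\alpha$ in the loose case and $\beta\leq3\gamma$ in the tight case.

For distinct $x,y\in V'$, let $\psi_{xy}$ be the average of the edge indicators of the paths given by Lemma~\ref{lem:connect}. For $f\colon V'\to\mathbb R$ with sum zero, put
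\[
\Psi f=\frac1{|V'|}\sum_{x\neq y}f(x)\psi_{xy}.
\]
Then $\partial\Psi f=f$. An edge lies on at most $\ell N^{\ell-1}$ walks of length $\ell$, so $\|\Psi f\|_\infty=O(\|f\|_\infty/N)$.

For $d\colon S'\to\mathbb R$, let $\omega_d$ divide the weight $d(s)$ equally among the edges with label $s$. The number of these edges is between $(1-2\beta)N$ and $N$. At a vertex $x$, the contributions of $s$ to $\partial\omega_d(x)$ cancel unless $x+s$ or $x-s$ lies outside $V'$. Hence $\|\partial\omega_d\|_\infty=O(\beta\|d\|_\infty)$. The circulation $\omega_d-\Psi\partial\omega_d$ depends linearly on $d$, and its label totals are $d+O(\beta\|d\|_\infty)$. Inverting this linear map on $\ell^\infty(S')$, we find $d=1+O(\beta)$ for which all label totals equal $1$. The resulting circulation $\omega$ is $(1+O(\beta))/N$ on every edge. In the loose case, its loads are at most $(1+O(\alpha))(1-\gamma)\leq1$, as required.

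In the tight case, the loads are $1+O(\gamma)$ and have sum $|S'|=|V'|$. So $f=1-\mathrm{load}$ has sum zero and $\|f\|_\infty=O(\gamma)$. Fix distinct $y,y'\in V'$. For at least $N/2$ choices of $x$, both
\[
x\to y\to y+y'-x\qquad\text{and}\qquad x\to y'\to y+y'-x
\]
consist of edges. These two walks have the same labels. The difference of their indicators is a circulation with zero label totals, load $1$ at $y$, load $-1$ at $y'$, and load $0$ elsewhere. Let $\Delta_{yy'}$ be its average over the admissible $x$. An edge occurs for at most $4N$ triples $(y,y',x)$. Adding $|V'|^{-1}\sum_{y\neq y'}f(y)\Delta_{yy'}$ to $\omega$ therefore changes each weight by $O(\gamma/N)$ and makes every load equal to $1$.
\end{proof}

\begin{lemma}[Approximate cover]\label{lem:cover}
There is a family of at most $\zeta n$ vertex-disjoint and label-disjoint rainbow paths in $V'$, with labels in $S'$, which together use at least $|S'|-\zeta n$ labels and at least $|S'|-\zeta n$ vertices.
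\end{lemma}

\begin{proof}
Take $\omega$ from Lemma~\ref{lem:circulation}. Every vertex has at least $n/2$ outgoing edges, so every load is at least $1/(4K)$. Define a random walk of length $T$ as follows. Its first edge has law $\omega/|S'|$. Each further edge is chosen among those leaving the current vertex, with probability proportional to $\omega$. Since $\omega$ is a circulation, every edge of the walk has law $\omega/|S'|$. Thus a given vertex or label occurs in a given position with probability at most $1/|S'|$.

All transition probabilities are $O(1/N)$. Hence the walk fails to be a rainbow path with probability $O(T^2/N)$. Also, two distinct given objects, each a vertex or a label, both occur with probability $O(T^2/N^2)$. Indeed, if they appear at different steps, each costs $O(1/N)$. If they appear at the same step, they determine an edge, which has probability $O(1/N^2)$.

Regard each rainbow path as a hyperedge on the disjoint union of $V'$ and $S'$, consisting of its $T+1$ vertices and $T$ labels. Give it weight $|S'|/(T+1)$ times its probability, adding weights when hyperedges coincide. Every object has weight at most $1$, every pair has weight $o(1)$, and the total weight is $(1-o(1))|S'|/(T+1)$. Theorem~\ref{thm:kahn} gives at least $(1-\zeta/2)|S'|/(T+1)$ disjoint paths. There are at most $n/T$ of them, and $1/T\ll\zeta$, so the lemma follows.
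\end{proof}

\subsection{Reservoirs and the absorbing path}

At least $n(n-2)$ ordered pairs of distinct elements of $S$ have non-zero sum. Hence there are $\sigma\neq0$ and a family $\cP$ of at least $n/(3K)\geq N/(3K^2)$ disjoint pairs $P=\{a_P,b_P\}\subseteq S$, each with sum $\sigma$.

\begin{lemma}[Reservoirs]\label{lem:reservoir}
There are $W\subseteq V$, $C\subseteq S$, and a family $\cZ\subseteq\cP$ of pairs disjoint from $C$, with the following properties.
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=2.8em]
\item $\rho N/2\leq|W|\leq2\rho N$, $|C|\leq2\xi N$, and $|\cZ|\leq2\rho|\cP|$.
\item Any two distinct vertices are joined by at least $\xi^{2\ell_0+1}N$ rainbow paths of length at most $\ell_0$, with labels in $C$ and interior in $W$, no two of which share a label or an interior vertex.
\item For every $U\subseteq H$ with $|U|\leq3$, at least $\rho^5N$ pairs $P\in\cZ$ satisfy $U+a_P\subseteq W$.
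\end{enumerate}
\end{lemma}

\begin{proof}
Form $W$, $C$ and a preliminary family $\cZ$ by retaining the elements of $V$, $S$ and $\cP$ independently, with probabilities $\rho$, $\xi$ and $\rho$. Chernoff's bounds give (R1).

Repeated use of Lemma~\ref{lem:connect} gives $\Omega(N)$ paths between two given vertices, with labels in $S$ and interior in $V$, that are disjoint in the sense of (R2). They survive independently, each with probability at least $\xi^{2\ell_0}$.

Given $U$, at least $|\cP|-6\gamma N\geq|\cP|/2$ pairs satisfy $U+a_P\subseteq V$. Each set $U+a_P$ meets at most six others, so at least $|\cP|/14$ of these sets can be chosen pairwise disjoint. The corresponding events ``$P\in\cZ$ and $U+a_P\subseteq W$'' are independent and have probability at least $\rho^4$.

Chernoff's bounds and a union bound now give (R2), and also (R3) with $2\rho^5N$ in place of $\rho^5N$. Finally, delete from $\cZ$ the at most $2\xi N$ pairs that meet $C$.
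\end{proof}

Fix these reservoirs, and put
\[
r=\lceil3\xi N\rceil,\qquad r'=|C|+2r-1.
\]
Both numbers are at most $9\xi N$, and so are much smaller than $|\cZ|$ and $|W|$.

\begin{lemma}[Absorbing path]\label{lem:absorber}
There are sets $V_A\subseteq V\setminus W$ and $S_A\subseteq S\setminus(C\cup\bigcup\cZ)$, of size $O(\rho N)$, and a vertex $q\in V_A$, with the following property. For all $\cZ'\subseteq\cZ$ and $W'\subseteq W$ with $|\cZ'|=r$ and $|W'|=r'$, there is a rainbow path from $q$ to $u'$ with label set
\[
S_A\cup\textstyle\bigcup(\cZ\setminus\cZ').
\]
Its vertices other than $u'$ lie in $V_A$ in the loose case, and form exactly the set $V_A\cup(W\setminus W')$ in the tight case.
\end{lemma}

\begin{proof}
We reserve vertices and labels one gadget at a time, $O(\rho N)$ of them in total. A vertex of $V\setminus W$, or a label of $S\setminus(C\cup\bigcup\cZ)$, is \emph{fresh} if it has not yet been reserved. Whenever we choose a fresh object, we reserve it. At all times, all but $3\gamma N$ elements of $H$ are fresh vertices. In the tight case, all but $3\gamma N$ elements of $H$ are also fresh labels.

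A \emph{slot} is an ordered pair $(x,x')$ of distinct vertices, chosen fresh. It will be \emph{filled} by a path $x\to y\to x'$, which \emph{covers} $y$. We use three gadgets, each made of a bounded number of slots.

\emph{Switches (tight case).} Let $y\neq y'$ be reserved vertices. Choose $x$ such that $x$ and $x'=y+y'-x$ are distinct fresh vertices, and $y-x$ and $y'-x$ are fresh labels. This is possible because the equation $2x=y+y'$ has at most $N/2$ solutions: if it has any, then $0\neq y-y'\in2H$, so doubling has a proper kernel. With these two labels, the slot $(x,x')$ can cover either $y$ or $y'$. Hence switches for $(y_1,y_2),\ldots,(y_{t-1},y_t)$ can cover all of $y_1,\ldots,y_t$ except any one prescribed vertex, always using the same labels.

\emph{Pair selectors.} Let $P_1,\ldots,P_t$, where $t\leq100$, be disjoint pairs of non-fresh elements of $S$ with a common sum $\tau\neq0$. Fix $a_i\in P_i$. Choose $x$ such that the distinct vertices
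\[
x,\quad x+\tau,\quad x+a_1,\ \ldots,\ x+a_t
\]
are fresh. The slot $(x,x+\tau)$ can be filled using any one pair $P_i$, and it then covers $x+a_i$. In the tight case, add switches that cover the other $t-1$ of these vertices. The gadget thus uses exactly one $P_i$, of our choice, and all its other labels. In the tight case it also uses all its vertices.

\emph{Vertex selectors (tight case).} Let $y_1,\ldots,y_t$, where $t\leq100$, be distinct non-fresh vertices. Choose a fresh $x$, and then a fresh $x'$, such that the $2t$ labels $y_i-x$ and $x'-y_i$ are distinct and fresh. Each of the two choices excludes at most $303\gamma N+O(1)$ values. The pairs $P_i=\{y_i-x,\,x'-y_i\}$ have the common sum $x'-x\neq0$. Add pair selectors for $(P_1,P_2),\ldots,(P_{t-1},P_t)$. For any $k$, we can fill $(x,x')$ with $P_k$, covering $y_k$, and let the pair selectors use the other $t-1$ pairs. The gadget thus covers exactly one $y_i$, of our choice, and uses all its own vertices and labels.

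Now apply Lemma~\ref{lem:template} with parameters $h=|\cZ|-r$ and $r$. Identify $Z$ with $\cZ$, and $Y$ with $2h$ further pairs of $\cP$ that are disjoint from $C$. These exist by (R1), and we reserve their labels before building any gadget. For each vertex of $X$, build a pair selector on its neighbours. For every $\cZ'$, a perfect matching of the template tells these selectors how to use exactly the pairs in $Y\cup(\cZ\setminus\cZ')$.

In the tight case, take a second template with parameters $|W|-r'$ and $r'$. Identify its class $Z$ with $W$, and its class $Y$ with fresh vertices. For each vertex of its class $X$, build a vertex selector on its neighbours. For every $W'$, these selectors can cover exactly $Y\cup(W\setminus W')$.

Finally, list all the slots as $(x_1,x_1'),\ldots,(x_k,x_k')$, where $k=O(\rho N)$. Using Lemma~\ref{lem:connect}, join each $x_i'$ to $x_{i+1}$, and $x_k'$ to $u'$, by paths with fresh labels and fresh interior vertices. Put $q=x_1$, and let $V_A$ and $S_A$ consist of all reserved vertices and labels. Filling the slots as described gives the required path.
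\end{proof}

\subsection{Completion of the ordering}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Put
\[
V'=V\setminus(V_A\cup W),\qquad S'=S\setminus\bigl(S_A\cup C\cup\textstyle\bigcup\cZ\bigr).
\]
In the tight case, comparing the numbers of edges and vertices of the absorbing path gives
\[
|S_A|+2|\cZ|-2r=|V_A|+|W|-r'.
\]
Since $|V|=n-1$ and $r'=|C|+2r-1$, this yields $|V'|=|S'|$. As $\rho\ll\alpha$, condition \eqref{eq:bulk} holds in both cases.

Take the paths given by Lemma~\ref{lem:cover}. In the tight case, add the at most $\zeta n$ uncovered vertices of $V'$ as paths of length zero. Starting from $u$, join these paths in succession using (R2). There are at most $2\zeta n$ connections and $\zeta\ll\xi$, so the connecting paths can be chosen greedily with disjoint labels and interiors. We obtain a rainbow path from $u$ whose other vertices lie in $V'\cup W$, and which contains all of $V'$ in the tight case. Let $l_1,\ldots,l_m$ be the unused labels of $S'\cup C$. Then $m\leq\zeta n+2\xi N\leq r$.

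For $i=1,\ldots,r$, we choose a new pair $P_i=\{a_i,b_i\}\in\cZ$, where $a_i=a_{P_i}$, and append the labels
\[
a_i,\quad b_{i-1},\quad l_i.
\]
Here $b_0$ is omitted, as is $l_i$ for $i>m$. We require that $b_i\neq-l_{i+1}$ when $i<m$. If $p$ is the current endpoint, the new vertices form the set $U+a_i$, where $U$ consists of $p$, $p+b_{i-1}$ and $p+b_{i-1}+l_i$, with the same omissions. These points are distinct by the requirement imposed in the preceding round, and they do not depend on $P_i$. By (R3), at least $\rho^5N$ pairs put all the new vertices in $W$. Only $O(\xi N)$ of these pairs have been used, lead to a used vertex, or violate the requirement. So a suitable $P_i$ exists. After the last round, append $b_r$.

Put $\cZ'=\{P_1,\ldots,P_r\}$. Our walk has used exactly the labels in $S'\cup C\cup\bigcup\cZ'$. The remaining labels are those of a path from $q$ to $u'$ in Lemma~\ref{lem:absorber}, so their sum is $u'-q$. Since $\Sigma(S)=u'-u$, our walk ends at $q$. Its interior vertices are distinct elements of $V'\cup W$.

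In the tight case, the number of these vertices is $|S'|+|C|+2r-1=|V'|+r'$, and they include all of $V'$. Hence those in $W$ form a set $W'$ of size exactly $r'$. In the loose case, take any $W'\subseteq W$ of size $r'$. Appending the absorbing path for $\cZ'$ and $W'$ gives a walk from $u$ to $u'$ that uses every element of $S$ once, and whose interior vertices are distinct elements of $V$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The linear bound in Theorem~\ref{thm:main} cannot be improved beyond a constant factor, even if it is imposed on the total size of $F$.

\begin{example}\label{ex:third}
Let $G=\Z_h\times\Z_m$, where $h\geq3$ and $m\geq4$; distinct primes $h,m$ give a cyclic group. Obtain $S$ from $\Z_h\times\{-1,0,1\}$ by deleting $(0,0)$ and two elements with second coordinate $-1$. Put
\[
F=(\Z_h\times\{1\})\cup\{0,\Sigma(S)\}.
\]
Then $|S|=3h-3$, $|F|=h+2$, and \eqref{eq:room} holds. Lift the second coordinates of the elements of $S$ to the integers $-1,0,1$. In any ordering, their partial sums move from $0$ to $2$ in steps of size at most one. Some proper partial sum therefore lies in $F$. Hence Theorem~\ref{thm:main} fails for every $\eps>1/3$.
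\end{example}

Both inequalities in \eqref{eq:sparse} are needed. Indeed, if $S\subseteq\Z\setminus\{0\}$ is a Sidon set, then $F=(\Sigma(S)-S)\cup\{0,\Sigma(S)\}$ meets every translate of $S$ in at most four points, but it contains every possible value of $v_{n-1}$. The set $S\cup\{0,\Sigma(S)\}$ plays the same role for translates of $-S$.

Our constant $\eps$ is very small, and we have not determined its optimal value. It is natural to ask whether, for large $S$, condition \eqref{eq:room} is sufficient whenever $|F|\leq(1/3-o(1))|S|$. A non-abelian version of Theorem~\ref{thm:main} would need a further idea, since two-sided buffering uses the fact that the last vertex is known before the ordering is chosen.

\begin{thebibliography}{99}

\bibitem{AL} B. Alspach and G. Liversidge, \emph{On strongly sequenceable abelian groups}, Art Discrete Appl. Math. \textbf{3} (2020).

\bibitem{BBKMM} B. Bedert, M. Buci\'c, N. Kravitz, R. Montgomery and A. M\"uyesser, \emph{On Graham's rearrangement conjecture over $\mathbb F_2^n$}, arXiv:2508.18254.

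\bibitem{BK} B. Bedert and N. Kravitz, \emph{Graham's rearrangement conjecture beyond the rectification barrier}, arXiv:2409.07403.

\bibitem{CDFL} S. Costa, S. Della Fiore, T. Feng and H. Liu, \emph{Kneserized anticoncentration and reverse absorption for Graham's rearrangement conjecture}, arXiv:2608.10015.

\bibitem{CDFV} S. Costa, S. Della Fiore, M. Fontana and L. Vena, \emph{Graham conjecture on small sets in abelian groups}, arXiv:2603.20961.

\bibitem{DenseHP} \emph{A dense Hall--Paige conjecture}, preprint, arXiv:2612.44549.

\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo and D. Osthus, \emph{The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$}, Mem. Amer. Math. Soc. \textbf{284} (2023).

\bibitem{Graham} R. L. Graham, \emph{On sums of integers taken from a fixed sequence}, Proc. Washington State Univ. Conf. on Number Theory, 1971, 22--40.

\bibitem{Kahn} J. Kahn, \emph{A linear programming perspective on the Frankl--R\"odl--Pippenger theorem}, Random Structures Algorithms \textbf{8} (1996), 149--157.

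\bibitem{Kos} G. K\'os, \emph{On the grasshopper problem with signed jumps}, arXiv:1008.2936.

\bibitem{Kravitz} N. Kravitz, \emph{Rearranging small sets for distinct partial sums}, Integers \textbf{24} (2024).

\bibitem{KW1} P. Kuang and Y. Wang, \emph{Graham's rearrangement conjecture in finite abelian groups}, arXiv:2610.34424.

\bibitem{KW2} P. Kuang and Y. Wang, \emph{Graham's rearrangement conjecture in finite groups}, arXiv:2612.02209.

\bibitem{Montgomery} R. Montgomery, \emph{Spanning trees in random graphs}, Adv. Math. \textbf{356} (2019), 106793.

\bibitem{MP} A. M\"uyesser and A. Pokrovskiy, \emph{A random Hall--Paige conjecture}, Invent. Math. \textbf{240} (2025).

\bibitem{NTV} H. H. Nguyen, T. Tran and V. H. Vu, \emph{Anti-concentration and Graham's rearrangement problem in finite abelian groups}, arXiv:2610.40712.

\bibitem{PS} H. T. Pham and L. Sauermann, \emph{On Graham's rearrangement conjecture}, arXiv:2602.15797.

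\end{thebibliography}

\end{document}
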